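\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddb}{\mathrm{i}\partial\overline{\partial}}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\sing}{sing}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Foliated projective structures and degenerate singularities]{Strongly uniformizable foliated projective structures along foliations with degenerate singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

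\begin{abstract}
Deroin and Guillot proved that a foliation by curves of degree at least two on $\PP^n$ has no strongly uniformizable foliated projective structure if all $n$ eigenvalues are non-zero at each singular point. We prove that one non-zero eigenvalue suffices when $n$ is even, which is optimal, and that two suffice when $n$ is odd. The singularities need not be isolated, and strong uniformizability is only required of almost every leaf. On a compact K\"ahler manifold of even dimension, with no hypothesis on the singularities, we show that such a structure forces the Monge-Amp\`ere measure of the leafwise Poincar\'e metric to vanish. In particular, no foliation of general type on a projective surface carries one.
\end{abstract}

\maketitle

\section{Introduction}

A projective structure on a Riemann surface is an atlas with values in $\PP^1$ whose transition maps are M\"obius transformations. It is \emph{strongly uniformizable} if its developing map is injective. Let $\F$ be a holomorphic foliation by curves on a connected complex manifold $M$ of dimension $n\geq 2$, with singular set $\sing(\F)$ of codimension at least two. A \emph{foliated projective structure} is an atlas of flow boxes $(z,t)$ on $M\setminus\sing(\F)$, with plaques $\{t=\text{const}\}$, in which $z$ changes by M\"obius transformations depending holomorphically on $t$. We call it \emph{generically strongly uniformizable} if the union of the leaves on which it is not strongly uniformizable has Lebesgue measure zero.

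Foliated projective structures were studied by Deroin and Guillot in \cite{DG23}. In \cite[Thm.~1]{DG25}, they proved that a foliation of degree $d\geq 2$ on $\PP^n$ with only non-degenerate singularities has no such structure that is strongly uniformizable on every leaf. Their proof combines local normal forms with a computation of residues at the singular points. The purpose of this article is to deal with degenerate and non-isolated singularities.

The \emph{spectral rank} of a singular point is the number of non-zero eigenvalues, counted with multiplicity, of the linear part of a vector field generating $\F$ near it. A singular point is non-degenerate if its spectral rank is $n$, and \emph{nilpotent} if it is $0$. The non-nilpotent singularities are the \emph{log canonical} ones of birational geometry \cite{MP}.

\begin{thm}\label{thm:pn}
Let $\F$ be a foliation by curves of degree $d\geq 2$ on $\PP^n$. Suppose that every singular point has spectral rank at least one if $n$ is even, and at least two if $n$ is odd. Then $\F$ admits no generically strongly uniformizable foliated projective structure.
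\end{thm}

For even $n$ the bound is optimal. Indeed, for all $n\geq 2$ and $d\geq 2$, there is a foliation of degree $d$ on $\PP^n$ with a single singular point, a nilpotent one, that carries a strongly uniformizable structure (Example~\ref{ex:sharp}). For odd $n$, we have not been able to decide whether points of spectral rank one may be allowed.

The obstruction comes from the Poincar\'e metric of the leaves. On a compact K\"ahler manifold, unless this metric vanishes almost everywhere, its curvature is a closed positive current $\theta$ in the class $2\pi c_1(K_\F)$; see Brunella \cite{Bru10} and Proposition~\ref{prop:bergman}. Let $\langle\theta^n\rangle$ be its non-pluripolar Monge-Amp\`ere measure \cite{BEGZ}. The next result assumes nothing about the singularities.

\begin{thm}\label{thm:vanishing}
Let $\F$ be a foliation by curves on a compact K\"ahler manifold of even dimension $n$, with a generically strongly uniformizable foliated projective structure. Then either almost every leaf is non-hyperbolic, or $\langle\theta^n\rangle=0$.
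\end{thm}

\begin{corollary}\label{cor:gt}
Let $\F$ be a foliation by curves on a projective manifold $M$ of even dimension. Suppose that, for some birational morphism $M'\to M$ from a projective manifold, the induced foliation $\F'$ has no nilpotent singular point and $K_{\F'}$ is big. Then $\F$ admits no generically strongly uniformizable foliated projective structure. In particular, this holds for every foliation of general type on a projective surface.
\end{corollary}

For surfaces, general type refers to a model with reduced singularities \cite{Bru15}. The case of non-degenerate, non-dicritical singularities is \cite[Cor.~5]{DG25}. Both statements fail in odd dimensions, because of the complex geodesic foliations of ball quotients \cite[Section~3.2]{DG25}. In those dimensions we have an index theorem.

\begin{thm}\label{thm:index}
Let $\F$ be a foliation by curves on a projective manifold $M$ of dimension $n$, with $K_\F$ ample, all of whose singular points have spectral rank at least two. If $\F$ admits a generically strongly uniformizable foliated projective structure, then $n$ is odd and
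\[K_\F^{n-1}\cdot K_M=K_\F^n.\]
\end{thm}

For non-degenerate singularities that are parabolic for the structure, this identity follows from \cite[Thm.~4]{DG25}.

Our proofs compute no residues. We write Bott's vanishing theorem, which underlies the index theorems of \cite{DG23,DG25}, in terms of the Poincar\'e metric. This produces a primitive that is bounded by $\theta$, to which Stokes' theorem can be applied. The use of Nehari's inequality to obtain a bounded primitive is borrowed from McMullen's work on moduli space \cite{McM}. The spectral rank enters only through a local estimate: near a singular point of spectral rank $r$, the points whose orbits stay close for complex times up to $R$ form a set of capacity $O(R^{-r})$, up to logarithmic factors (Proposition~\ref{prop:trapped}).

\section{Plurisubharmonic functions and the Poincar\'e metric}

We write \emph{psh} for plurisubharmonic, and refer to \cite{BT,GZ} for the standard facts of pluripotential theory. The letter $C$ denotes constants that may change from line to line, and $\Delta$ is the unit disk.

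\subsection{Differences of bounded plurisubharmonic functions}\label{sec:calculus}
The Poincar\'e metric need not be smooth across the leaves, so we need a calculus for the forms built from it.

Let $\D$ be the sheaf of functions that are locally complex linear combinations of bounded psh functions. Call a sequence \emph{admissible} if it is locally a fixed linear combination of uniformly bounded decreasing sequences of smooth psh functions. The convolutions of $g\in\D$ with shrinking radial kernels form an admissible sequence converging pointwise to $g$. In particular, an inequality between elements of $\D$ that holds almost everywhere holds everywhere.

If $F$ is smooth and $C$ is large, then $F(u)+C\sum(u_j+u_j^2)$ is convex and increasing in each variable on a given cube $[0,A]^k$. Hence admissible sequences, and $\D$, are stable under composition with smooth functions.

A \emph{$\D$-form} is a polynomial expression in functions $g\in\D$ and in the symbols $\partial g$, $\db g$ and $\partial\db g$.

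\begin{lemma}\label{lem:calculus}
In a $\D$-form of bidegree $(n,n)$, replace each function by an admissible sequence converging to it. The resulting forms converge weakly to a measure, which does not depend on the sequences.
\end{lemma}

\begin{proof}
For $g_0\,\partial\db g_1\wedge\dots\wedge\partial\db g_n$, this is the monotone convergence theorem of Bedford and Taylor \cite{BT}; the limit is $g_0$ times a measure. In a general monomial, the one-forms can be grouped in pairs $\partial g\wedge\db h$. For each pair, introduce a new variable $s\in\CC$, and replace the pair by $\partial\db(g\bar s)\wedge\partial\db(hs)$. In top degree, only the term $\pm\partial g\wedge\db h\wedge \mathrm ds\wedge \mathrm d\bar s$ of this product survives. This reduces the claim to the first case.
\end{proof}

We identify two $\D$-forms if they give the same measure when multiplied by any $\D$-form of complementary bidegree. By the lemma, the Leibniz rule, the chain rule and Stokes' theorem for compactly supported forms hold for $\D$-forms. Given $H\geq 0$ in $\D$, we also allow powers of $H$ as denominators. After clearing them, forms of top degree define measures on each set $\{H>c\}$, $c>0$, and these can be multiplied by bounded Borel functions.

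\subsection{Capacities}
For a Borel subset $E$ of an open set $D\subset\CC^k$, let $c(E,D)$ be the supremum of $\int_E(\ddb w)^k$ over psh functions $w:D\to[-1,0]$. It decreases when $D$ grows, and it is outer regular on compact sets. By B\l ocki's theorem \cite{Blo}, for compact subsets of bounded hyperconvex open sets,
\begin{equation}\label{eq:product}
c(E_1\times E_2,D_1\times D_2)=c(E_1,D_1)\,c(E_2,D_2).
\end{equation}

On a compact K\"ahler manifold $(M,\kappa)$, let $\Capa(E)$ be the supremum of $\int_E(\kappa+\ddb w)^n$ over $\kappa$-psh functions $w:M\to[-1,0]$. Different K\"ahler forms give comparable capacities. In a coordinate polydisk $P$ on which $\kappa$ has a bounded potential, $\Capa(E)\leq C\,c(E,P)$. If $w$ is $\kappa$-psh and $-T\leq w\leq 0$, with $T\geq 1$, then
\begin{equation}\label{eq:cap}
\int_E(\kappa+\ddb w)^n\leq T^n\Capa(E),\qquad \Capa\{w<-k-1\}\leq\int_{\{w<-k\}}(\kappa+\ddb w)^n.
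\end{equation}
The first inequality is immediate. The second is the comparison principle on $\{w<w'-k\}$, for $w'$ a competitor in the definition of $\Capa$.

\subsection{The Poincar\'e metric}\label{sec:poincare}
For the rest of this section, $M$ is compact K\"ahler and $\F$ has a generically strongly uniformizable foliated projective structure. We normalize the Poincar\'e metric of $\Delta$ as $2|\mathrm dw|^2/(1-|w|^2)^2$, and give non-hyperbolic leaves the zero metric.

A \emph{weight} assigns a function $\varphi$ to each local generator $Z$ of $\F$, in such a way that $gZ$ is assigned $\varphi+\log|g|^2$. Its curvature $\ddb\varphi$ represents $2\pi c_1(K_\F)$.

\begin{prop}\label{prop:bergman}
There is a weight $\varphi$, either psh or identically $-\infty$, such that $H=\ee^\varphi$ is almost everywhere the squared Poincar\'e length of $Z$, and $H=0$ on $\sing(\F)$. In a projective flow box with $Z=\partial/\partial z$, the derivatives $H_{ab}=\partial_z^a\partial_{\bar z}^bH$, $0\leq a,b\leq 2$, belong to $\D$, the function $\sum H_{ab}(z,t)s_a\bar s_b$ is psh in $(z,t,s)$, and
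\begin{equation}\label{eq:liouville}
HH_{11}-|H_{10}|^2=H^3,\qquad |HH_{20}-\tfrac32H_{10}^2|\leq 3H^3.
\end{equation}
\end{prop}

The plurisubharmonicity of $\varphi$ is essentially Brunella's theorem. For the derivatives, we use the variation of Bergman kernels found by Berndtsson \cite{Ber}, following the argument of Guan and Zhou \cite[Section~3.5]{GuZh}.

\begin{proof}
Let $\Phi:\Delta\times T\to M$ be a projective flow box, with $T$ a ball. Consider the \'etal\'e space over $\CC\times T$ of germs of meromorphic maps to $M$ that are local biholomorphisms outside an analytic set of codimension at least two. Let $U$ be the component containing the germs of $\Phi$. It is a Riemann domain containing $\Delta\times T$, to which $\Phi$ extends meromorphically.

We claim that \emph{$U$ is Stein}. By \cite{DoG}, it suffices to extend every embedding of a Hartogs figure in $U$ to a local biholomorphism $\Delta^n\to U$. The composition with the projection to $\CC\times T$ extends holomorphically to $\Delta^n$. The composition with $\Phi$ extends meromorphically, by Ivashkovich's Hartogs theorem for maps into compact K\"ahler manifolds \cite{Iva}. The Jacobians of these extensions vanish on no hypersurface, since every hypersurface of $\Delta^n$ meets the Hartogs figure. This gives the required map.

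Off its indeterminacy set $I$, the map $\Phi$ is a local biholomorphism. By the identity principle, it pulls $\F$ back to the foliation by the fibers $U_t$ of $U\to T$. So it avoids $\sing(\F)$, and $z$ is a projective coordinate. Since $\dim I\leq n-2$, for almost every $t$ the fiber $U_t$ misses $I$, and the universal cover of the leaf $L_t$ through $\Phi(0,t)$ develops injectively onto a domain $V_t\subset\PP^1$.

For such $t$, continuation of the flow box along paths in $L_t$ embeds $V_t\setminus\{\infty\}$ in $U_t$. Conversely, a path in $U_t$ starting at $(0,t)$ projects to the development of its image in $L_t$. By uniqueness of lifts, it stays in this copy of $V_t\setminus\{\infty\}$. Thus \emph{the component of $U_t$ through $(0,t)$ is $V_t\setminus\{\infty\}$}.

For $(z,t)\in\Delta\times T$, let $H(z,t)$ be $2\pi$ times the Bergman kernel of $U_t$ on the diagonal, with respect to Lebesgue measure in $z$. Then
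\begin{equation}\label{eq:gram}
\sum H_{ab}s_a\bar s_b=2\pi\sup\Big\{\Big|\sum s_ah^{(a)}(z)\Big|^2 : h\in\mathcal O(U_t),\ \|h\|_{L^2}\leq 1\Big\}.
\end{equation}
This function is locally bounded, by Cauchy's estimates. It is upper semicontinuous by Montel's theorem, since compact subsets of $U_t$ translate into the nearby fibers.

Take a small affine disk $\lambda\mapsto(z(\lambda),t(\lambda),s(\lambda))$, and an extremal $h$ at its center. The pull-back of $U$ to the disk is Stein. By the optimal $L^2$ extension theorem \cite[Thm.~2.2]{GuZh}, $h$ extends to a holomorphic family $h_\lambda\in\mathcal O(U_{t(\lambda)})$ for which the mean of $\|h_\lambda\|^2$ is at most $1$. The logarithm of the supremum in \eqref{eq:gram} is at least
\[\log\Big|\sum s_a(\lambda)h_\lambda^{(a)}(z(\lambda))\Big|^2-\log\|h_\lambda\|^2.\]
The first term is subharmonic, and the mean of $\log\|h_\lambda\|^2$ is at most $0$. Hence the logarithm of \eqref{eq:gram} is psh, and so is \eqref{eq:gram} itself. By polarization, $H_{ab}\in\D$.

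Square-integrable holomorphic one-forms extend across punctures. So for almost every $t$, either $L_t$ is not hyperbolic and $H=0$, or $H=2|G'|^2/(1-|G|^2)^2$ for a biholomorphism $G:V_t\to\Delta$. In the latter case $\varphi_{z\bar z}=\ee^\varphi$, and $\varphi_{zz}-\frac12\varphi_z^2$ is the Schwarzian derivative of $G$. The Kraus-Nehari inequality \cite{Neh} bounds the Schwarzian derivative of the univalent map $G^{-1}$ by $6(1-|w|^2)^{-2}$. This gives \eqref{eq:liouville} almost everywhere, hence everywhere.

The functions $\log H$ glue to a weight on $M\setminus\sing(\F)$, since they do so almost everywhere. As the initial point approaches $\sing(\F)$, the solutions of a local generator $Z$ are defined on larger and larger disks. By the Schwarz lemma, $\varphi$ tends to $-\infty$ there, and it extends as stated.
\end{proof}

Suppose that $\varphi\not\equiv-\infty$. Fix a smooth weight $\varphi_0\geq\varphi$, and a K\"ahler form $\kappa$ such that $\kappa-\ddb\varphi_0$ is K\"ahler. Set
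\[f=\varphi-\varphi_0,\qquad f_T=\max(f,-T),\qquad \Theta=\partial\db\varphi,\qquad\theta=\ii\Theta,\qquad\Omega=\kappa+\ddb f.\]
Products are taken on $\{H>0\}$, as in Section~\ref{sec:calculus}. On $\{f>-T\}$ they do not change if $f$ is replaced by $f_T$: apply the chain rule to $h(f)=h(f_T)$, for $h$ smooth and constant on $(-\infty,-T]$. In particular, $\theta^n$ is the non-pluripolar product. We also set
\[p=Z\varphi,\qquad\alpha=\db p,\qquad D\alpha=\partial\alpha-\partial\varphi\wedge\alpha,\qquad\omega=H^{-1}\partial\bar p.\]
When $Z$ is replaced by $gZ$, the forms $\alpha$ and $D\alpha$ are multiplied by $g$, and $\omega$ by $g^{-1}$.

\begin{lemma}\label{lem:domination}
Let $\Pi$ be a product of $n-1$ factors, each of which is $\Theta$, $H^{-1/2}D\alpha$, $H^{1/2}\db\omega$, or a fixed smooth $(1,1)$-form on $M$. There is a constant $C$ such that, for all $\epsilon>0$, as measures on $\{H>0\}$,
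\[|\db f\wedge H^{1/2}\omega\wedge\Pi|\leq C\big(\epsilon\,\Omega^n+\epsilon^{-1}\ii\partial f\wedge\db f\wedge\Omega^{n-1}\big).\]
\end{lemma}

\begin{proof}
Work in a projective flow box. Let $\HH=(H_{ab})_{0\leq a,b\leq 1}$ and, for a row vector $s\in\CC^2$, let
\[S(s)=\ii\, s\big(\partial\db\HH-\partial\HH\,\HH^{-1}\wedge\db\HH\big)s^*.\]
Call \emph{positive} the sums of K\"ahler forms, of forms $S(s)$, and of forms $\ii\beta\wedge\bar\beta$ with $\beta=\sum a_j\partial g_j$, $g_j\in\D$. We claim that a product of $n$ positive forms is a positive measure.

Indeed, if $\HH$ is replaced by a convolution, $s\HH s^*$ is a smooth psh function of $(z,t,s)$. The form $S(s)$ is the restriction of its Levi form to the subspace $\mathrm ds=-s\,\partial\HH\,\HH^{-1}$. Thus $\det(\HH)S(s)$, which is a polynomial expression, is semipositive, and the claim follows from Lemma~\ref{lem:calculus}. The densities of these products, with respect to a common dominating measure, are polynomials in the parameters $s$, $a_j$ and their conjugates. So at almost every point they are non-negative for all values of the parameters, and the claim remains true when the parameters are Borel functions.

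By \eqref{eq:liouville}, $\HH=A\operatorname{diag}(H,H^2)A^*$ with $A=\left(\begin{smallmatrix}1&0\\p&1\end{smallmatrix}\right)$. Differentiating this, we get
\[\partial\db\HH-\partial\HH\,\HH^{-1}\wedge\db\HH=A\begin{pmatrix}H(\Theta-\omega\wedge\alpha)&-H^2\db\omega\\ H\,D\alpha&H^2(2\Theta+\omega\wedge\alpha)\end{pmatrix}A^*.\]
Take $sA=(H^{-1/2},0)$, and then $sA=(H^{-1/2},\lambda H^{-1})$ with $|\lambda|=1$. We find that
\[\theta-\ii H\omega\wedge\bar\omega\qquad\text{and}\qquad P_\lambda=3\theta+\ii\lambda H^{-1/2}D\alpha-\ii\bar\lambda H^{1/2}\db\omega\]
are positive. The four forms $P_{\pm1}$, $P_{\pm\ii}$ have sum $12\theta$, and $\Theta$, $H^{-1/2}D\alpha$ and $H^{1/2}\db\omega$ are constant linear combinations of them.

We may therefore assume that each factor of $\Pi$ is a positive form $P$ for which $C\Omega-P$ is also positive. The Cauchy-Schwarz inequality then bounds the left-hand side by $\epsilon\,\ii H\omega\wedge\bar\omega\wedge\Pi+\epsilon^{-1}\ii\partial f\wedge\db f\wedge\Pi$, and the lemma follows.
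\end{proof}

\section{Examples}

\begin{example}\label{ex:sharp}
For $n\geq 2$ and $d\geq 2$, consider the vector field on $\CC^{n+1}$
\[X=x_0^d\frac{\partial}{\partial x_1}+x_1^d\frac{\partial}{\partial x_2}+\dots+x_{n-1}^d\frac{\partial}{\partial x_n}.\]
It defines a foliation of degree $d$ on $\PP^n$. The only singular point is $o=[0:\dots:0:1]$, where the linear part is zero. Homotheties multiply $X$ by constants, so the time along its solutions defines a foliated affine, hence projective, structure (see \cite[Ex.~2.4]{DG23}).

The complement of $o$ is the union of the invariant affine spaces $\{x_0=\dots=x_{k-1}=0,\ x_k=1\}$, for $0\leq k<n$. On each of them $X$ is triangular, hence complete, and $Xx_{k+1}=1$. Every leaf is thus $\CC$ with its standard structure, which is strongly uniformizable.
\end{example}

The next example indicates why spectral rank one is harder in odd dimensions.

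\begin{example}\label{ex:rankone}
Let $n\geq 3$ be odd, and let $X$ be the above vector field on $\CC^n$. The vector field $X+x_{n-1}^{d-1}w\,\partial/\partial w$ defines a foliation on $M=\PP^{n-1}\times\PP^1$, with a foliated affine structure. The leaf $\{o\}\times\CC^*$ has developing map $\log w$, and the other leaves project isomorphically onto leaves of $X$. So the structure is strongly uniformizable.

The two singular points, $(o,0)$ and $(o,\infty)$, have spectral rank one. The bundle $K_\F=\mathcal O(d-1,0)$ is nef, though not ample, and $K_\F^{n-1}\cdot(K_\F-K_M)=2(d-1)^{n-1}\neq0$.
\end{example}

\section{Local estimates}\label{sec:local}

Let $Z$ be a germ of vector field with a singular point of spectral rank $r\geq 1$. We use the maximum norm. After multiplying $Z$ by a constant and making a linear change of coordinates, we may suppose that $x=(u,y)\in\CC^r\times\CC^{n-r}$ and that, on a neighborhood of $\{|x|\leq 5\}$,
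\begin{equation}\label{eq:prepared}
Z(x)=(Lu,0)+b(x),\qquad\|L^{-1}\|\leq 1,\qquad b(0)=0,\qquad\|\mathrm Db\|\leq\tfrac18.
\end{equation}
Indeed, a nilpotent matrix has arbitrarily small conjugates, and a dilation makes the nonlinear terms small.

Let $P=\{|x|<1\}$ and $K=\{|x|\leq\frac12\}$. Let $E_R$ be the compact set of points whose solution is defined, and stays in $K$, for all complex times $|t|<R$.

\begin{prop}\label{prop:trapped}
For large $R$, we have $c(E_R,P)\leq R^{-r}(\log R)^{C}$.
\end{prop}

There need not be a holomorphic center manifold. We replace it by the sets $\{Z^Nu=0\}$, which are used to approximate slow manifolds in numerical analysis \cite{GKKZ}. Write $x_j=(u_j,y_j)=Z^jx$ for the $j$-th derivative at $t=0$ of the solution through $x$, and set
\[\sigma_N(x)=\max_{1\leq j\leq N}\Big(\frac{|x_j|}{j!}\Big)^{1/j},\qquad O_N=\Big\{x\in P:\sigma_N(x)<\frac1{8N}\Big\},\qquad\Psi_N(x)=(u_N,y).\]
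The function $\sigma_N$ is continuous and $\log\sigma_N$ is psh. By Cauchy's estimates, $\sigma_N\leq 1/R$ on $E_R$. On $O_N$ we have $|u|\leq|Z(x)|+|b(x)|\leq\frac14$.

\begin{lemma}\label{lem:sheet}
The map $\Psi_N$ is injective on $O_N$. Let $x=(u,y)\in P$ satisfy $\sigma_N(x)\leq s\leq 1/(100N)$. Then for every $v\in\CC^r$ with $|v|\leq(Ns)^N$, there is $x'\in O_N$ with $\Psi_N(x')=(v,y)$ and $\sigma_N(x')\leq 12s$.
\end{lemma}

\begin{proof}
Let $x,x'\in O_N$ have the same $y$-component. Put $d_j=x_j-x_j'$, with components $(d_j^u,d_j^y)$, and $\delta=\max_{0\leq j\leq N}2^j|d_j|$.

The Taylor polynomials of degree $N$ of the two solutions stay in $\{|x|\leq2\}$ for $|t|\leq 4N$. Let $A(t)$ be the mean of $\mathrm Db$ over the segment joining their values. Then $\|A^{(i)}(0)\|\leq\frac18\,i!\,(4N)^{-i}$ and, for $j<N$,
\[d_{j+1}=(Ld_j^u,0)+e_j,\qquad e_j=\sum_{i=0}^j\binom ji A^{(i)}(0)\,d_{j-i},\qquad|e_j|\leq 2^{-j}\frac\delta4.\]
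The $y$-component gives $2^{j+1}|d^y_{j+1}|\leq\delta/2$. The $u$-component gives $2^j|d_j^u|\leq\frac12\cdot2^{j+1}|d^u_{j+1}|+\delta/4$, so $2^j|d_j^u|\leq 2^N|d_N^u|+\delta/2$ by downward induction. Hence
\begin{equation}\label{eq:twopoint}
|x_j-x'_j|\leq 2^{N+1-j}|u_N-u_N'|\qquad(0\leq j\leq N).
\end{equation}
Thus $\Psi_N$ is injective, and therefore open, on $O_N$.

Now let $x$ be as in the statement, so that $|u_N|\leq(Ns)^N$. If $x'\in O_N$ has the same $y$-component and $|u'_N|\leq(Ns)^N$, then \eqref{eq:twopoint} and $N^j/j!\leq\ee^N$ give
\[\frac{|x_j'|}{j!}\leq s^j+4(\ee s)^j(2\ee Ns)^{N-j}\leq(12s)^j\qquad(1\leq j\leq N).\]
Since $12s<1/(8N)$ and $|u'|\leq\frac14$, these points $x'$ form a compact subset of $O_N$. The set of their values $u_N'$ is therefore non-empty, closed and relatively open in $\{|v|\leq(Ns)^N\}$.
\end{proof}

\begin{lemma}\label{lem:double}
There is $\eta\in(0,\frac1{100}]$ such that, for all $N\geq1$ and $x\in P$, if $\sigma_N(x)\leq\eta/N$ then $\sigma_{2N}(x)\leq 1/(200N)$.
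\end{lemma}

\begin{proof}
Let $X(t)$ be the Taylor polynomial of degree $N$ of the solution through $x$. For $|t|\leq N/(2\eta)$, we have $|X-x|\leq1$ and $|X'|\leq1$. So $X'-Z(X)$ is bounded there by a constant depending only on $Z$. As it vanishes to order $N$ at $0$, it is at most $C(800\eta)^N$ for $|t|\leq400N$.

By Gronwall's inequality along rays, the true solution differs from $X$ on this disk by at most $CN\ee^{CN}(800\eta)^N$. For small $\eta$, this is less than $1$ for all $N\geq 1$. The solution therefore exists for $|t|\leq400N$ and stays within distance $2$ of $x$. Cauchy's estimates give the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trapped}]
Let $D_N=\{y:(0,y)\in\Psi_N(O_N)\}$, and define on it $G_N(y)=\sigma_N(\Psi_N^{-1}(0,y))$. Let $D_N'=\{G_N<\eta/N\}$. This set is hyperconvex, with exhaustion $\max(G_N-\eta/N,|y|-1)$. Let $Y$ be the projection of $E_R$ to $\CC^{n-r}$. By the two lemmas,
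\begin{enumerate}
\item if $N\leq R/100$, then $Y\subset D_N$ and $G_N\leq12/R$ on $Y$;
\item $D_N'\subset D_{2N}$;
\item $\{|v|<\eta^N\}\times D_N'\subset\Psi_N(O_N)$.
\end{enumerate}
Fix $a\in(0,\eta/12)$ so small that, for $N\leq aR$,
\[\epsilon_N:=\frac{\log(1/(8\eta))}{\log(R/(100N))}\leq\frac12.\]
For such $N$ we have $Y\subset D_N'$.

We first bound the capacity of $Y$ (if $r=n$, this step is not needed). The psh function $g=\log(8NG_N)/\log(R/(100N))$ is negative on $D_N$, less than $-1$ near $Y$, and at least $-\epsilon_N$ outside $D_N'$. Given a psh function $w:D_N'\to[-1,0]$, extend $\max\big((1-\epsilon_N)w-\epsilon_N,\,g\big)$ by $g$ to all of $D_N$. The result is psh, takes values in $[-1,0]$, and equals $(1-\epsilon_N)w-\epsilon_N$ near $Y$. Together with (2), this gives
\[c(Y,D_{2N})\leq c(Y,D_N')\leq(1-\epsilon_N)^{-n}c(Y,D_N).\]

The sets $Y$ decrease with $R$, so $c(Y,D_1)$ is bounded. The sum of the $\epsilon_N$ over the powers of two $N\leq aR$ is $O(\log\log R)$. For the largest such power $N$, we get $c(Y,D_N')\leq(\log R)^C$.

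Finally, $|u_N|\leq(N/R)^N\leq\ee^{-N}\eta^N$ on $E_R$. By (3) and \eqref{eq:product},
\[c(E_R,P)\leq c\big(\{|v|\leq\ee^{-N}\eta^N\},\{|v|<\eta^N\}\big)\;c(Y,D_N')\leq CN^{-r}(\log R)^C.\]
Since $N>aR/2$, this proves the proposition.
\end{proof}

\section{Global consequences}

We now turn the local estimate into a lower bound for the Poincar\'e metric. No projective structure is involved in this section.

\begin{prop}\label{prop:lower}
Let $\F$ be a foliation by curves on a compact K\"ahler manifold $M$, all of whose singular points have spectral rank at least $r\geq1$. Let $\psi_0$ be a psh weight with $\ddb\psi_0\geq2\kappa'$ for some K\"ahler form $\kappa'$. Then there is a $\kappa'$-psh function $w$ such that
\begin{enumerate}
\item $\ee^{\psi_0+w}$ is at most the squared Poincar\'e length of $Z$ on $M\setminus\sing(\F)$;
\item $\Capa\{w<-t\}=O(\ee^{-at})$ for every $a<r/3$.
\end{enumerate}
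\end{prop}

For non-degenerate singularities, more precise estimates are known; see \cite{LN,Bac}. The proposition is in the spirit of McQuillan's tautological inequality for entire curves \cite{McQ}. We need two lemmas.

\begin{lemma}\label{lem:envelope}
Let $W_1\supset W_2\supset\cdots$ be open subsets of $M$ with $\Capa(\overline W_k)=O(\ee^{-ak})$, $a>0$. There is a $\kappa'$-psh function $w\leq0$ such that $w\leq-k$ on $W_k$ and $\Capa\{w<-k\}=O(k^n\ee^{-ak})$. It does not depend on $a$.
\end{lemma}

\begin{proof}
Let $w_J$ be the largest $\kappa'$-psh function that is at most $0$ on $M$ and at most $-k$ on $W_k$ for $k\leq J$. It is bounded. By local balayage, its Monge-Amp\`ere measure vanishes on the open set $\{w_J<-k\}\setminus\overline W_{k+1}$.

Apply the first inequality in \eqref{eq:cap} to $\max(w_J,-k-2)$. It shows that this measure gives $\{-k-1\leq w_J<-k\}$ a mass of at most $C(k+2)^n\Capa(\overline W_{k+1})$. Summing and using the second inequality, we get $\Capa\{w_J<-k\}=O(k^n\ee^{-ak})$, uniformly in $J$. The decreasing limit $w$ of the $w_J$ satisfies the same bound, and in particular is not identically $-\infty$.
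\end{proof}

In the setting of Section~\ref{sec:local}, or for $Z=\partial/\partial x_1$, let $R(x)=\sup\{R\geq 0:x\in E_R\}$ for $x\in K$.

\begin{lemma}\label{lem:schwarz}
Let $g:\Delta\to K$ be holomorphic, with $g'=\tau\cdot Z\circ g$ for a nowhere vanishing holomorphic function $\tau$. Let $v\geq0$ be such that $\log v$ is subharmonic and $v\leq|\tau|\max(1,R\circ g)^{-3/2}$. Then $v(0)$ is bounded by an absolute constant.
\end{lemma}

\begin{proof}
We may suppose that $|\tau(0)|\geq1$. Let $m(s)$ be $1$ plus the mean of $\log^+|\tau|$ on the circle of radius $s$. Starting from $s=\frac12$, iterate $s\mapsto s'=s+1/(8m(s))$. As long as $m$ doubles at each step, the radii stay below $\frac34$. So we reach a radius $s$ with $m(s')\leq2m(s)$. Write $m=m(s)$.

The harmonic function $\log|\tau|$ has non-negative mean, so the mean of its absolute value on the circle of radius $s'$ is at most $4m$. By the Poisson formula, $|\tau'/\tau|\leq Cm^3$ on the disk of radius $(s+s')/2$.

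Let $|z|=s$. On a disk of radius $1/(Cm^3)$ around $z$, a primitive of $\tau$ is then univalent, and covers a disk of radius $|\tau(z)|/(Cm^3)$ around its central value. This primitive is the time of $Z$ along $g$, so $R(g(z))\geq|\tau(z)|/(Cm^3)$. Hence
\[\log v(z)\leq C+\tfrac92\log m-\tfrac12\log^+|\tau(z)|.\]
Averaging over the circle gives $\log v(0)\leq C+\frac92\log m-\frac12(m-1)$, which is bounded above.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Choose finitely many charts, in which $\F$ is generated by a vector field of the form \eqref{eq:prepared} or by $\partial/\partial x_1$, such that the interiors of the corresponding polydisks $K$ cover $M$. In a chart of the second kind, $E_R$ is empty for $R\geq1$.

By Proposition~\ref{prop:trapped} and outer regularity, there are decreasing open sets $W_k$ that contain the sets $E_{\exp(k/3)}$ of all the charts, with $\Capa(\overline W_k)=O(k^C\ee^{-rk/3})$. Let $w$ be given by Lemma~\ref{lem:envelope}. It satisfies (2), and $\ee^{w/2}\leq C\max(1,R)^{-3/2}$ on each $K$.

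Let $\psi=\psi_0+w$. For a holomorphic immersion $g$ of $\overline\Delta$ into a leaf, write locally $g'=\tau\cdot Z\circ g$, and set $v_g=|\tau|\ee^{\psi\circ g/2}$. This function does not depend on $Z$. We claim that $v_g(0)$ is bounded independently of $g$.

Suppose that $v_g(0)>0$. We use Brody's reparametrization. Choose $z_0$ maximizing the upper semicontinuous function $(1-|z|)v_g(z)$, and rescale the disk of center $z_0$ and radius $(1-|z_0|)/2$ to $\Delta$. The new value of $v_g(0)$ is at least half of the old one, and now $v_g\leq2v_g(0)$.

Since $\ddb\log v_g^2\geq g^*\kappa'$, Jensen's formula shows that the area of $g$ on $\{|z|<s\}$ is at most $C/\log(1/s)$. Holomorphic disks of sufficiently small area in $M$ satisfy a uniform interior bound on their derivative \cite[Lemma~4.3.1]{MS}. So there is $s_0>0$, independent of $g$, such that $g$ maps $\{|z|<s_0\}$ into one of the polydisks $K$. As $\psi_0$ is bounded above on $K$, Lemma~\ref{lem:schwarz} proves the claim.

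Applying the claim to disks in the universal covers of the leaves, we obtain (1), after subtracting a constant from $w$.
\end{proof}

\section{The vanishing and index theorems}

We return to the setting of Section~\ref{sec:poincare}, with $\varphi\not\equiv-\infty$. In a projective flow box, set
\[q=Zp-\tfrac12p^2,\qquad\mu=D\alpha+\db(q\omega),\qquad B=\Theta^2+2\db(\omega\wedge\mu).\]
The generators $Z$ and $gZ$ of two projective flow boxes satisfy $gZ^2g=\frac12(Zg)^2$. Under this change, $p$ becomes $gp+Zg$, so $q$ is multiplied by $g^2$ and $\mu$ by $g$. Thus $\omega\wedge\mu$ and $B$ are globally defined. By \eqref{eq:liouville}, $|q|\leq3H$.

Fix a smooth volume form on $M$, with density $\ee^\nu$ in local coordinates, and set
\[\gamma=\operatorname{div}Z+Z(\nu-\varphi_0),\qquad\Lambda=\partial\db(\nu-\varphi_0).\]
Then $\gamma$ is a smooth section of $K_\F$ on all of $M$, and $\db\gamma=\iota_Z\Lambda$. The smooth form $\ii\Lambda$ represents $2\pi c_1(K_M-K_\F)$.

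\begin{lemma}\label{lem:bott}
If $n=2m$, then $B^m=0$. If $n=2m+1$, then $\big(\Lambda+\db(\gamma\omega)\big)\wedge B^m=0$.
\end{lemma}

\begin{proof}
First let $\varphi$ be any smooth real function on the flow box with $Z\bar p\neq0$, and define $\omega$ as $\partial\bar p/Z\bar p$. The contraction $\iota_Z$ anticommutes with $\db$, and
\[\iota_Z\omega=1,\qquad\iota_Z\Theta=\alpha,\qquad\iota_ZD\alpha=\db q,\qquad\db D\alpha=\Theta\wedge\alpha.\]
So $\iota_Z\mu=0$ and $\db\mu=\Theta\wedge\alpha$. It follows that $\iota_ZB=2\Theta\wedge\alpha-2\db\mu=0$. Likewise, $\iota_Z(\Lambda+\db(\gamma\omega))=0$. A form of top degree annihilated by $\iota_Z$ vanishes, so the identities hold in the smooth case.

After multiplication by large powers of $H$ and of $HH_{11}-|H_{10}|^2$, they become polynomial identities in the $H_{ab}$ and their $\partial$, $\db$ and $\partial\db$, valid for every smooth $H\geq0$. Apply them to the convolutions of our $H$, whose derivatives are the convolutions of the $H_{ab}$, and pass to the limit by Lemma~\ref{lem:calculus}. By \eqref{eq:liouville}, the denominators become powers of $H$, and $Z\bar p=H$.
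\end{proof}

Let $m=\lfloor n/2\rfloor$ and $Q=\sum_{j=0}^{m-1}\Theta^{2j}\wedge B^{m-1-j}$. Since $\Theta$ and $B$ are $\db$-closed,
\begin{equation}\label{eq:transgression}
B^m-\Theta^{2m}=2\db(\omega\wedge\mu\wedge Q).
\end{equation}
Modulo multiples of $\omega$, we have $\mu\equiv D\alpha+q\,\db\omega$ and $B\equiv\Theta^2+2\db\omega\wedge(D\alpha+q\,\db\omega)$. Therefore $\omega\wedge\mu\wedge Q$ and $H^{1/2}\omega\wedge B^m$ are products of $H^{1/2}\omega$ with polynomials in $\Theta$, $H^{-1/2}D\alpha$, $H^{1/2}\db\omega$ and the bounded function $q/H$. These are the expressions controlled by Lemma~\ref{lem:domination}.

Fix a smooth non-decreasing function $\chi$, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. The cutoffs $\chi(f/t)$ and $\chi(f+t)$ vanish near $\sing(\F)$, because $f$ is upper semicontinuous and equals $-\infty$ there. Their products with negative powers of $H$ belong to $\D$. So Stokes' theorem applies to the above forms once they are multiplied by these cutoffs.

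\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
We may suppose that $\varphi\not\equiv-\infty$. Let $\Omega_T=\kappa+\ddb f_T$. We have $\int\Omega_T^n=\int\kappa^n$ and, integrating by parts,
\[\int\ii\partial f_T\wedge\db f_T\wedge\Omega_T^{n-1}\leq\int(-f_T)\,\Omega_T^n\leq CT.\]
By Lemma~\ref{lem:bott} and \eqref{eq:transgression}, $\Theta^n=-2\db(\omega\wedge\mu\wedge Q)$. Use Stokes' theorem, Lemma~\ref{lem:domination} with $\epsilon=\sqrt t$, and the above bounds with $T=3t$. This gives
\[\int\chi(f/t)\,\theta^n\leq\frac Ct\int_{\{f\geq-2t\}}\Big(\sqrt t\,\Omega^n+\frac1{\sqrt t}\,\ii\partial f\wedge\db f\wedge\Omega^{n-1}\Big)\leq\frac C{\sqrt t}.\]
As $t\to\infty$, the left-hand side increases to the total mass of $\langle\theta^n\rangle$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gt}]
Suppose that there is such a structure. Since $K_{\F'}$ is big, Proposition~\ref{prop:lower} applies on $M'$. It gives a weight $\psi$, with $\ddb\psi\geq\kappa'$, for which $\ee^\psi$ is dominated by the Poincar\'e metric of $\F'$.

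The morphism is an isomorphism over the complement $W$ of an analytic subset of $M$ of codimension at least two. Almost every leaf of $\F$ is contained in $W$, and is then an open subset of a leaf of $\F'$. By the Schwarz lemma, $\psi\leq\varphi$ on $W$. So $\varphi\not\equiv-\infty$, and $\psi$ extends to a psh weight on $M$ with $\psi\leq\varphi$.

By Witt Nystr\"om's theorem \cite{WN}, a less singular weight has at least as much non-pluripolar mass. Hence $\int\langle\theta^n\rangle\geq\int\langle(\ddb\psi)^n\rangle\geq\int_{M'}\kappa'^{\,n}>0$, contradicting Theorem~\ref{thm:vanishing}. For surfaces, take for $M'$ a Seidenberg reduction, whose singularities are not nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
By Corollary~\ref{cor:gt}, $n$ is odd. Apply Proposition~\ref{prop:lower} with $r=2$ and $\psi_0$ smooth. We get $f\geq w-C$, so that
\begin{equation}\label{eq:decay}
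\Capa\{f<-t\}=O(\ee^{-3t/5}).
\end{equation}
By Lemma~\ref{lem:bott} and \eqref{eq:transgression},
\[\Lambda\wedge\Theta^{n-1}=-\db\big(\gamma\,\omega\wedge B^m+2\Lambda\wedge\omega\wedge\mu\wedge Q\big).\]
The function $\chi'(f+t)$ vanishes outside $\Sigma=\{-t-2\leq f\leq-t-1\}$, and $|\gamma|H^{-1/2}\leq C\ee^{t/2}$ on $\Sigma$. By Stokes' theorem and Lemma~\ref{lem:domination},
\begin{equation}\label{eq:flux}
\Big|\int\chi(f+t)\,\Lambda\wedge\Theta^{n-1}\Big|\leq C\ee^{t/2}\int_\Sigma\big(\Omega+\ii\partial f\wedge\db f\big)^n.
\end{equation}

Let $T=t+3$ and $h=\frac12\big((1+f_T/T)^2+f_T/T-1\big)$. This function takes values in $[-1,0]$. Moreover, $\kappa+\ddb h$ is the sum of $T^{-2}(\Omega_T+\ii\partial f_T\wedge\db f_T)$ and a non-negative combination of $\kappa$ and $\Omega_T$. So the integral over $\Sigma$ is at most $T^{2n}\Capa(\Sigma)$. Since $\frac35>\frac12$, it follows from \eqref{eq:decay} that \eqref{eq:flux} tends to $0$ as $t\to\infty$.

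On the other hand, $f_T$ is bounded, so
\[\int_M\ii\Lambda\wedge\big(\ddb(\varphi_0+f_T)\big)^{n-1}=(2\pi)^n(K_M-K_\F)\cdot K_\F^{n-1}.\]
This integral differs from $\int\chi(f+t)\,\ii\Lambda\wedge\theta^{n-1}$ by at most
\[C\int_{\{f<-t\}}(\kappa+\Omega_T)^n\leq CT^n\Capa\{f<-t\},\]
which also tends to $0$. Hence $(K_M-K_\F)\cdot K_\F^{n-1}=0$.
\end{proof}

\section{Foliations on projective spaces}

\begin{proof}[Proof of Theorem~\ref{thm:pn}]
The bundle $K_\F=\mathcal O(d-1)$ is ample. If $n$ is even, Corollary~\ref{cor:gt} applies with $M'=\PP^n$. If $n$ is odd and the structure existed, Theorem~\ref{thm:index} would give $-(n+1)(d-1)^{n-1}=(d-1)^n$, which is impossible.
\end{proof}

The same proof works for every foliation with ample canonical bundle on a projective manifold with $-K_M$ nef, since then $K_\F^{n-1}\cdot K_M\leq0<K_\F^n$. This includes all Fano and Calabi-Yau manifolds.

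The case left open is that of a foliation of degree $d\geq2$ on $\PP^n$, with $n$ odd, that has no nilpotent point but has points of spectral rank one. There are then only finitely many of the latter: they form a closed analytic set on which the trace of the linear part is a nowhere vanishing section of the ample bundle $K_\F$. At such points, the decay given by Proposition~\ref{prop:trapped} is too slow to offset the factor $\ee^{t/2}$ in \eqref{eq:flux}. Example~\ref{ex:rankone} suggests that excluding them will take more than a better local estimate.

\end{document}
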